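\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calM}{{\cal M}}
\newcommand{\calN}{{\cal N}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calU}{{\cal U}}
\newcommand{\calW}{{\cal W}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calZ}{{\cal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
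\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the stability of viscous shocks born from a saddle connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study viscous shocks of the system $\partial_tu+\partial_xF(u)=\partial_x^2u$ which appear when
a chain of stable shocks with equal speeds is perturbed. For a piece-wise linear planar model,
Bolotin and Treschev found an eigenvalue $c\eps+o(\eps)$ of such a shock.
We describe the whole unstable spectrum for general fluxes, in any dimension and for chains of any length.
The constant $c$ turns out to be proportional to the speed with which the two halves of the shock would separate.
There is also a second mechanism of instability, caused by waves reflected between the halves.
It produces a number of unstable eigenvalues of order $|\log\eps|^{1/2}$, and we find the exact asymptotics.
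Outside borderline cases, the shock is stable if and only if neither mechanism is present.
\end{abstract}

\section{Introduction}

We deal with traveling waves of the system of viscous conservation laws
\begin{equation}
\label{pde}
  \partial_t u+\partial_xF(u)=\partial_x^2u,\qquad u\in\mR^n .
\end{equation}
A viscous shock with speed $W$ is a solution $u=\gamma(\xi)$, $\xi=x-Wt$, where $\gamma$ is a heteroclinic
trajectory of the system
\begin{equation}
\label{ode}
  u'=f(u),\qquad f(u)=F(u)-Wu+{\rm const},
\end{equation}
joining equilibria $u^-$ and $u^+$. Linearization of (\ref{pde}) leads to the spectral problem
\begin{equation}
\label{spec}
  v'=\partial f(\gamma)v+z,\qquad z'=\lambda v,\qquad v(\pm\infty)=z(\pm\infty)=0.
\end{equation}
Let $E^{s,u}(Q)$ be the stable and unstable subspaces of a matrix $Q$. The index of the shock is
$d=\dim E^u(\partial f(u^-))-\dim E^u(\partial f(u^+))$. Lax shocks have $d=1$, undercompressive shocks $d\le0$,
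and overcompressive shocks $d\ge2$.

Nonzero eigenvalues with $\re\lambda\ge0$ are the zeros of the Evans function, which is analytic also near
$\lambda=0$ \cite{GZ}. We call a shock {\it stable} if the only zero of this function with $\re\lambda\ge0$
is $\lambda=0$, and it has the least possible order $\max(1,d)$.
For smooth $F$ this implies nonlinear orbital stability \cite{ZH,HZ}.
We call a shock {\it unstable} if there is an eigenvalue with $\re\lambda>0$.
For large shocks with $n\ge2$ the question is usually decided numerically, see e.g.\ \cite{CPT}.
The stability index of \cite{GZ} gives the parity of the number of unstable eigenvalues,
so it can prove instability but not stability.

Bolotin and Treschev \cite{BT} studied the following bifurcation, which occurs for example in the model of \cite{CT}.
For $\eps=0$ a planar field $f^\eps$ has a connection between saddles $u^-$ and $u^\times$,
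followed by a heteroclinic from $u^\times$ to a node $u^+$. For small $\eps>0$ these are replaced by one
Lax shock $\gamma^\eps$. For a particular piece-wise linear field with diagonal matrices,
Theorem 3 of \cite{BT} says that the two initial shocks are stable, while $\gamma^\eps$ has an eigenvalue
$c\eps+o(\eps)$ which may be positive. The proof is an explicit computation for that field,
and the rest of the spectrum is not examined.

In this paper we treat the bifurcation for general smooth or piece-wise smooth fields in $\mR^n$,
and for chains of any number of stable shocks.
The answer is expressed through the linearized jump conditions on the shocks of the chain.
For two shocks it is as follows.

\begin{itemize}
\item Generically the Evans function has a zero $c\eps+o(\eps)$ with $c=\kappa(V_2-V_1)$.
Here $\kappa$ is the least positive eigenvalue at $u^\times$, and $\eps V_1,\eps V_2$ are the speeds which the
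two shocks would have if they were far apart.

\item Waves which travel between the two shocks may be amplified by reflections.
Then $\gamma^\eps$ is unstable whatever the sign of $c$, and the number of unstable eigenvalues is asymptotic to an
explicit multiple of $|\log\eps|^{1/2}$. In the model of \cite{BT} one reflection coefficient is zero,
so this mechanism is absent.

\item If the reflected waves are damped and $c<0$, then $\gamma^\eps$ is stable.
\end{itemize}

All these cases occur. The formula for $c$ also corrects the value printed in \cite{BT}, see Section \ref{sec:ex}.
We do not decide stability in the borderline cases where $c=0$ or the reflections are exactly neutral,
except for the planar case $\rho=-1$ of Theorem \ref{theo:plane}.

Waves composed of distant pieces are well understood when the essential spectrum stays away from the origin.
Then $N$ pieces give $N$ eigenvalues near zero \cite{AGJ}, and these can be computed \cite{San} by Lin's
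method \cite{Lin}. See \cite{SS,BR} for further results on gluing. We follow the same general scheme.
The difference is that for conservation laws the origin lies in the essential spectrum, and the pieces
interact through waves which do not decay with distance. A heuristic discussion of composite waves in this
setting can be found in \cite{OZ}. Reflection matrices are known in the theory of
patterns of large shocks with {\it different} speeds \cite{Lew,LS}.
The relation between the Evans function at $\lambda=0$ and the jump conditions goes back to \cite{GZ}.

Section \ref{sec:chains} contains the assumptions and the jump conditions, and Section \ref{sec:main} the three main
theorems. In Section \ref{sec:Evans} we factor the Evans function of the composite shock.
The theorems are proved in Sections \ref{sec:count} and \ref{sec:small}. Examples are given in Section \ref{sec:ex}.
In Section \ref{sec:gen} we allow general viscosity matrices and overcompressive shocks in the chain.
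Proofs of a standard nature are collected in the Appendix.

\section{Chains of shocks}
\label{sec:chains}

Let $f^\eps(u)$ be $C^\infty$ in $u\in\mR^n$ and small $\eps\in\mR^m$. We write $f=f^0$ and
$\partial_\eps f=\partial_\eps f^\eps|_{\eps=0}$. As in \cite{BT}, we allow breaks of $f^\eps$ on finitely many
fixed hyperplanes. They must avoid the equilibria considered below and be crossed one at a time and transversely:
$\langle\hat f^\pm,\bn\rangle>0$, where $\bn$ is the normal and $\hat f^-,\hat f^+$ are the values of the field before
and after the crossing. At a crossing, $z$ in (\ref{spec}) is continuous, while $v$ is replaced by
\begin{equation}
\label{S}
  Sv=v+(\hat f^+-\hat f^-)\frac{\langle v,\bn\rangle}{\langle\hat f^-,\bn\rangle}.
\end{equation}
This is the limit of smooth spectral problems \cite[Proposition 2.1]{BT}. Derivatives of trajectories with respect to
initial data and parameters obey the same rule. For solutions of the adjoint equation we use
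$\psi(-0)=S^T\psi(+0)$, so that $\langle\psi,v\rangle$ is continuous. Note that the eigenvalues of $S$ are positive.

A {\it chain} consists of equilibria $u^0,\dots,u^N$ of $f$, $N\ge2$, and heteroclinics $\gamma_j$ from $u^{j-1}$ to $u^j$.
We assume:

\begin{itemize}
\item[(A1)] Each matrix $Q^j=\partial f(u^j)$ has real, distinct, nonzero eigenvalues.
\item[(A2)] Each $\gamma_j$ is stable and has index $d_j\le1$.
\end{itemize}

Let $\Psi_j$ be the space of bounded solutions of $\psi'=-\partial f(\gamma_j)^T\psi$. They decay exponentially.
By the Fredholm alternative \cite{Pal}, the equation $v'=\partial f(\gamma_j)v+g$ with bounded $g$ has a bounded solution
iff $\int\langle\psi,g\rangle\,d\xi=0$ for all $\psi\in\Psi_j$, and for $g=0$ the bounded solutions form a space of
dimension $d_j+\dim\Psi_j$. By (A2) this space is spanned by $\gamma_j'$ (see Lemma \ref{lem:jump}),
so $\dim\Psi_j=1-d_j$. The last assumption says that $\eps$ breaks the connections transversely.

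\begin{itemize}
\item[(A3)] $m=\sum(1-d_j)$, and there is no nonzero $e\in\mR^m$ such that
$\int\langle\psi,\partial_\eps f(\gamma_j)e\rangle\,d\xi=0$ for all $j$ and all $\psi\in\Psi_j$.
\end{itemize}

Let $u^{j\eps}$ be the perturbed equilibria. The following standard statement is proved in the Appendix.

\begin{prop}
\label{prop:exist}
Let $x=(x_1,\dots,x_N)$, where all gaps $L_j=x_{j+1}-x_j$ are large. Then there exist $\eps=\eps(x)$ and a heteroclinic
$\gamma=\gamma(\xi;x)$ of $f^\eps$ from $u^{0\eps}$ to $u^{N\eps}$, smooth in $x$, such that
$\gamma(x_j;x)-\gamma_j(0)\perp\gamma_j'(0)$. The functions $\eps(x)$ and $\gamma(x_j;x)-\gamma_j(0)$ depend only on the gaps.
Together with their first derivatives they are $O(e^{-\alpha\min L_j})$, $\alpha>0$.
For small $\eps$, every heteroclinic which follows the chain closely enough is of this form.
\end{prop}

Here the points $\gamma_j(0)$ are chosen off the breaks. We fix $\ell_j>0$ and study $\gamma$ for
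$$
  L_j=\ell_jL+O(1),\qquad L\to\infty.
$$
For $N=2$ we simply put $L=L_1$. The symbol $\calO$ will denote any quantity which is $O(e^{-\alpha L})$ for some $\alpha>0$.

Suppose that the shock $\gamma_j$ alone is perturbed: it acquires a small speed $W$, the parameter takes a small value $e$,
and the flux takes small values $y^-$ and $y^+$ at the left and right end states.
In the first approximation the Rankine--Hugoniot condition and the condition for the existence of a profile read
\begin{equation}
\label{jump}
\begin{gathered}
  y^+-y^-=W(u^j-u^{j-1}),\\
  \int_\mR\big\langle\psi,\;y^++W(\gamma_j-u^j)-\partial_\eps f(\gamma_j)e\big\rangle\,d\xi=0,\qquad\psi\in\Psi_j .
\end{gathered}
\end{equation}
The coordinates of $y^-$ and $y^+$ in eigenbases of $Q^{j-1}$ and $Q^j$ will be called {\it waves}.
The speed of a wave is the corresponding eigenvalue. Thus the components of $y^-$ in $E^s(Q^{j-1})$ and of $y^+$ in $E^u(Q^j)$
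are outgoing, and the others are incoming. By Lemma \ref{lem:jump} below, system (\ref{jump}) determines $W$ and the outgoing
waves uniquely from $e$ and the incoming waves. We use it to define two matrices.

{\it The reflection matrix $R$.} There are $n(N-1)$ waves in the inner states $u^1,\dots,u^{N-1}$. Each of them is incoming for
one shock and outgoing for another. Prescribe them as incoming waves, let no waves come from $u^0$ and $u^N$, and solve
(\ref{jump}) with $e=0$ for every $j$. The matrix $R$ maps the prescribed waves to the resulting outgoing waves in the inner states.

{\it The splitting speeds $V$.} Now require that (\ref{jump}) hold for all $j$ simultaneously, with
\begin{equation}
\label{split}
  y^-=y^{j-1},\quad y^+=y^j,\quad W=W_j,\qquad y^0\in E^s(Q^0),\quad y^N\in E^u(Q^N).
\end{equation}
If $\det(I-R)\ne0$, this system has a unique solution for each $e$. We write $(W_1,\dots,W_N)=Ve$,
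where $V$ is an $N\times m$ matrix. These are the speeds obtained when one tries to solve the Riemann problem with data
$u^{0e},u^{Ne}$ by $N$ separate shocks and weak outgoing waves.

\section{Main results}
\label{sec:main}

Assumptions (A1)--(A3) are in force throughout. Let $\calN$ be the number of eigenvalues of $\gamma$ with $\re\lambda>0$,
counted with multiplicity.

We begin with the bifurcation of \cite{BT}: $n=N=2$, $d_1=0$, $d_2=1$. Then $m=1$, and $u^1=u^\times$ is a saddle with
eigenvalues $\nu<0<\kappa$. The $2\times2$ matrix $R$ has zero diagonal. Let $\rho$ be the product of its other two entries,
that is, the factor gained by a wave after two reflections.

\begin{theo}
\label{theo:plane}
The heteroclinic $\gamma^\eps$ exists for small $\eps$ of one sign, say $\eps>0$. As $\eps\to0$:
\begin{itemize}
\item If $\rho\ne1$, then in addition to $\lambda=0$ the Evans function has a real zero
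$$
  \lambda=c\eps+o(\eps),\qquad c=\kappa(V_2-V_1).
$$
\item If $-1\le\rho<1$, it has no other zeros with $\re\lambda\ge0$. Hence $\gamma^\eps$ is stable for $c<0$, and $\calN=1$ for $c>0$.
\item If $|\rho|>1$, then $\gamma^\eps$ is unstable and
$$
  \calN\sim\frac{\kappa^{-1}+|\nu|^{-1}}{\pi}
  \left(\frac{\log|\rho|\;|\log\eps|}{\kappa\,(\kappa^{-3}+|\nu|^{-3})}\right)^{1/2}.
$$
\end{itemize}
\end{theo}

Now let $n$ and $N$ be arbitrary. If the $k$-th inner wave belongs to the state $u^j$ and has speed $h_k$, put
$t_k=\ell_j/|h_k|$ and $b_k=\ell_j/|h_k|^3$. These numbers measure its travel time and its viscous damping. Define
\begin{equation}
\label{H}
\begin{gathered}
  H(\zeta,s)=\det\big(I-R\diag(e^{-t_k\zeta-b_ks})\big),\\
  \omega=\sup\{\re\zeta:\ H(\zeta,s)=0\mbox{ for some }s\ge0\},
\end{gathered}
\end{equation}
with $\omega=-\infty$ if there are no zeros. We will see that the density
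$$
  \mathfrak n(s)=\lim_{T\to\infty}\frac1{2T}\,\#\{\zeta:\ H(\zeta,s)=0,\ \re\zeta>0,\ |\im\zeta|<T\}
$$
exists for almost all $s\ge0$, is bounded, and vanishes for large $s$.

\begin{theo}
\label{theo:count}
For any chain,
$$
  \calN=K\sqrt L+o(\sqrt L),\qquad K=\int_\mR\mathfrak n(\eta^2)\,d\eta .
$$
We have $K>0$ iff $\omega>0$. In this case the largest real part of an eigenvalue is $(\omega+o(1))/L$.
\end{theo}

In the case $N=2$, $d_1=0$, $d_2=1$, let $\kappa$ be the least positive eigenvalue of $Q^1$, let $\psi$ span $\Psi_1$, and put
$$
  \psi_\infty=\lim_{\xi\to+\infty}e^{\kappa\xi}\psi(\xi),\qquad
  r_\infty=\lim_{\xi\to-\infty}e^{-\kappa\xi}\gamma_2'(\xi).
$$
These limits exist (see Lemma \ref{lem:conj}) and satisfy $(Q^1)^T\psi_\infty=\kappa\psi_\infty$, $Q^1r_\infty=\kappa r_\infty$.
The condition $\langle\psi_\infty,r_\infty\rangle\ne0$ is generic. It always holds if $\kappa$ is the only positive eigenvalue,
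in particular for $n=2$.

\begin{theo}
\label{theo:small}
Let $\det(I-R)\ne0$. There exists $\delta>0$ such that for large $L$:
\begin{itemize}
\item[(a)] The Evans function of $\gamma$ has exactly $N$ zeros in the disc $|\lambda|\le\delta/L$.
They are the eigenvalues of an $N\times N$ matrix of the form $-(V+\calO)\,\partial\eps/\partial x$.
\item[(b)] If $\omega<0$, there are no other zeros with $\re\lambda\ge0$.
\item[(c)] If $N=2$, $d_1=0$, $d_2=1$, the zeros in (a) are $0$ and $\lambda=-(V_2-V_1+\calO)\,\eps'(L)$.
If moreover $\langle\psi_\infty,r_\infty\rangle\ne0$, then $\eps(L)$ is monotone, $L=\kappa^{-1}\log(1/|\eps|)+O(1)$, and
$$
  \lambda=\kappa(V_2-V_1)\,\eps+o(\eps).
$$
\end{itemize}
\end{theo}

Since $H(0,0)=\det(I-R)$, the hypothesis of Theorem \ref{theo:small} holds whenever $\omega<0$. We obtain

\begin{cor}
Let $N=2$, $d_1=0$, $d_2=1$, $\langle\psi_\infty,r_\infty\rangle\ne0$, and let $L$ be large.
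The Lax shock $\gamma$ is unstable if $\omega>0$. If $\omega<0$, it is stable when $\eps V_2<\eps V_1$
and has exactly one unstable eigenvalue when $\eps V_2>\eps V_1$.
\end{cor}

\begin{cor}
The overcompressive shocks close to a chain of stable Lax shocks $(m=0)$ are, for large $L$,
stable if $\omega<0$ and unstable if $\omega>0$.
\end{cor}

\begin{rem}
In (c) we have $V_1\ne V_2$ iff the inviscid shock $(u^0,u^2)$ satisfies the Liu--Majda condition: the equation
$y^2-y^0=W(u^2-u^0)$ has no nonzero solution with $y^0\in E^s(Q^0)$, $y^2\in E^u(Q^2)$.
Indeed, by (A3) every solution of this equation extends uniquely to a solution $(y,W_1,W_2,e)$ of (\ref{jump}), (\ref{split})
with $W_1=W_2=W$, and the extension is nonzero iff $e\ne0$.
\end{rem}

\section{The Evans function of the composite shock}
\label{sec:Evans}

\subsection{Modes}

Let $Qr=hr$, $h\ne0$, and put
\begin{equation}
\label{mu}
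  \mu_h(\lambda)=\tfrac12\big(\sqrt{h^2+4\lambda}-|h|\big)=\frac{\lambda}{|h|}-\frac{\lambda^2}{|h|^3}+O(\lambda^3).
\end{equation}
Then $\re\mu_h>0$ for $\re\lambda\ge0$, $\lambda\ne0$. For small $|\lambda|$ the expansion gives
\begin{equation}
\label{remu}
  \re\mu_h\ge C^{-1}(\re\lambda+|\lambda|^2)\quad\mbox{if }\re\lambda\ge0,\qquad
  \re\mu_h\ge C\re\lambda\quad\mbox{if }\re\lambda\le0 .
\end{equation}
Write the system $v'=Qv+z$, $z'=\lambda v$ as $\bv'=\bA(\lambda)\bv$. It has the solutions
$e^{\sigma\xi}h^{-1}(r,(\sigma-h)r)$, where
$$
  \sigma=-\mu_h\sgn h\quad\mbox{(slow mode)},\qquad \sigma=h+\mu_h\sgn h\quad\mbox{(fast mode)}.
$$
For $\lambda=0$ the fast modes have $z=0$, and the slow mode is $(r/h,-r)$. Hence the amplitudes of the slow modes are the
waves of the vector $y=-z$. We call the slow modes with $h>0$ and the fast modes with $h<0$ {\it right} modes, and the
other $n$ modes {\it left} modes. For $\re\lambda\ge0$, $\lambda\ne0$, they decay to the right and to the left respectively.

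We use the conjugation lemma of \cite{MZ,PZ}. Its proof is recalled in the Appendix.

\begin{lem}
\label{lem:conj}
Let $\bA(\lambda)$ be analytic and $\|P\|_\beta=\sup_{\xi\ge0}e^{\beta\xi}|P(\xi)|<\infty$, $\beta>0$.
In a neighborhood of any $\lambda_0$ there is an invertible matrix $Z(\xi,\lambda)=I+O(e^{-\alpha\xi})$, $\alpha>0$, analytic in
$\lambda$, such that the solutions of $\bv'=(\bA+P)\bv$, $\xi\ge0$, are $Ze^{\xi\bA}\bw$ with constant $\bw$.
Under small changes of $\bA$ and of $P$ in $\|\cdot\|_\beta$, the estimate is uniform and $Z(0,\lambda)$ is Lipschitz.
For real data and real $\lambda_0$, $Z$ is real for real $\lambda$.
\end{lem}

If there are breaks, we apply the lemma beyond the last of them and continue $Z$ by the transfer matrix.

Thus a solution of the differential equations (\ref{spec}) along $\gamma_j$ on either half-line is described by $2n$ amplitudes.
We call left modes on $\xi<0$ and right modes on $\xi>0$ outgoing, and the others incoming. Consider a pair of solutions on the
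two half-lines with outgoing amplitudes $X\in\mC^{2n}$, slow incoming amplitudes $Y$, and no fast incoming modes.
Denote its jump at $\xi=0$ by
$$
  M_j(\lambda)X+\Gamma_j(\lambda)Y .
$$
The Evans function of $\gamma_j$ is $D_j=\det M_j$. It is defined up to a nonvanishing analytic factor.

\subsection{One shock near $\lambda=0$}

Let $X_j^*$ be the amplitudes of the solution $(\gamma_j',0)$ for $\lambda=0$. They are purely fast, and $M_j(0)X_j^*=0$.
Fix a complement $\calX_j$ of $\mC X_j^*$ and write $X=-\theta X_j^*+\hat X$, where $\theta\in\mC$, $\hat X\in\calX_j$. Then
\begin{equation}
\label{Mhat}
  M_j(\lambda)X=\hat M_j(\lambda)(\lambda\theta,\hat X),\qquad
  \hat M_j(\lambda)(W,\hat X):=-W\lambda^{-1}M_j(\lambda)X_j^*+M_j(\lambda)\hat X .
\end{equation}
The matrix $\hat M_j$ is analytic at $0$, and $D_j={\rm const}\cdot\lambda\det\hat M_j$.

Let $g_j$ be an $n\times m$ matrix which on each half-line is a bounded solution of
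$g'=\partial f(\gamma_j)g+\partial_\eps f(\gamma_j)$. Let $J_j$ be the jump of $(g_j,0)$ at $\xi=0$.

\begin{lem}
\label{lem:jump}
{\bf (1)}. Let $Y$ be the incoming waves of $y^\pm$. Conditions (\ref{jump}) hold iff
\begin{equation}
\label{dict}
  \hat M_j(0)(W,\hat X)+\Gamma_j(0)Y+J_je=0
\end{equation}
for some $\hat X\in\calX_j$ whose slow amplitudes are the outgoing waves of $y^\pm$.

{\bf (2)}. The zero of $D_j$ at $\lambda=0$ is simple iff all bounded solutions of $v'=\partial f(\gamma_j)v$ are multiples of
$\gamma_j'$ and system (\ref{jump}) with $Y=0$, $e=0$ has only the zero solution. In this case (\ref{jump}) is uniquely solvable
for all $Y$, $e$.
\end{lem}

\noindent{\it Proof}.
(1) Take the pair of solutions with amplitudes $X_j^*$ for small $\lambda$, and let $(\dot v,\dot z)$ be its
$\lambda$-derivative at $0$. It decays at $\pm\infty$, has the jump $M_j'(0)X_j^*$, and satisfies
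$\dot v'=\partial f(\gamma_j)\dot v+\dot z$, $\dot z'=\gamma_j'$. Hence $\dot z=\gamma_j-\gamma_j(\pm\infty)$ for $\pm\xi>0$.
So the left-hand side of (\ref{dict}) is the jump of a bounded function $(v,z)$ such that
$$
  z=-y^\pm-W\big(\gamma_j-\gamma_j(\pm\infty)\big),\qquad
  v'=\partial f(\gamma_j)v+z+\partial_\eps f(\gamma_j)e,\qquad\pm\xi>0.
$$
When the fast amplitudes in $\hat X$ vary, $v$ runs over all bounded solutions on the two half-lines, modulo $\gamma_j'$.
Continuity of $z$ is the first condition (\ref{jump}). By the Fredholm alternative, $v$ can then be made continuous iff the
second condition holds.

(2) The zero is simple iff $\hat M_j(0)$ is invertible. By (1), the kernel of $\hat M_j(0)$ projects onto the solutions of the
homogeneous system (\ref{jump}). The kernel of this projection consists of the purely fast $\hat X\in\calX_j$ with $M_j(0)\hat X=0$.
These are the bounded solutions of the variational equation modulo $\gamma_j'$. Solvability follows from (1).
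\qed

\subsection{Gluing}

Let $M$ and $\hat M$ be the block diagonal matrices with blocks $M_j$ and $\hat M_j$, and $J$ the column of the $J_j$.
For $X\in\mC^{2nN}$ let $\Pi X\in\mC^{n(N-1)}$ be the slow amplitudes which belong to the inner states. Let $\Gamma$ be
composed of the $\Gamma_j$: it maps inner waves, regarded as incoming, to the $N$ jumps. Finally, put
$$
  E(\lambda)=\diag\big(e^{-L_j\mu_{h_k}(\lambda)}\big),
$$
where $u^j$ is the state of the $k$-th wave.

\begin{prop}
\label{prop:glue}
Let $\delta_0>0$ be small and $L$ large. Then $\gamma$ has no eigenvalues with $\re\lambda\ge0$, $|\lambda|\ge\delta_0$.
In the domain $\Omega=\{|\lambda|<\delta_0,\ \re\lambda>-1/L\}$ its Evans function is $\det\Theta$, where $\Theta$ is analytic and
$$
  \Theta(\lambda)=M(\lambda)+\Gamma(\lambda)E(\lambda)\Pi+\calO
$$
uniformly in $\Omega$.
\end{prop}

\noindent{\it Proof}.
Let $\lambda$ lie in $\Omega$, or in a small neighborhood of some $\lambda_0\ne0$ with $\re\lambda_0\ge0$.
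By (\ref{remu}), $E$ is bounded in the first case. In the second case $E=\calO$.

Consider $\partial f^\eps(\gamma(x_j+\xi))-\partial f^\eps(u^{j\eps})$ for $0\le\xi\le L_j/2$, extended by zero
(for $j=N$ there is no cut-off). By (\ref{decay}) it is $O(e^{-\alpha\xi})$. Fix $T$ beyond the breaks.
By Gronwall's inequality, on $[T,L_j/2]$ this matrix differs from $\partial f(\gamma_j(\xi))-Q^j$ by $\calO e^{C\xi}$.
Interpolating between the two bounds, we see that on $[T,\infty)$ the difference is $\calO$ in $\|\cdot\|_{\alpha/2}$.
The transfer matrices over $[0,T]$ also differ by $\calO$. The same holds to the left of $x_j$.
So Lemma \ref{lem:conj} defines amplitudes on both sides of each $x_j$, and at $x_j$ the conjugating matrices are
$\calO$-close to those of $\gamma_j$. Since $L\eps=\calO$, the dependence of the modes on $\eps$ also gives only errors $\calO$.

Take a solution on $(x_j,x_{j+1})$. Let $(p,\tilde q)$ be its right and left amplitudes at $x_j$, and $(\tilde p,q)$ those at $x_{j+1}$.
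Thus $p,q$ are outgoing. Let $E_r,E_l$ be the bounded diagonal matrices which carry the right and left modes over the distance
$L_j/2$ in their own directions. At the midpoint both conjugating matrices are $I+\calO$, so
$$
  (E_r^{-1}\tilde p,\;E_lq)=(I+\calO)(E_rp,\;E_l^{-1}\tilde q).
$$
This relation can be solved uniquely for $E_r^{-1}\tilde p$ and $E_l^{-1}\tilde q$, which gives
$$
  \tilde p=E_r^2p+\calO\cdot(p,q),\qquad \tilde q=E_l^2q+\calO\cdot(p,q).
$$
Hence $(p,q)$ are coordinates on the space of solutions, analytic in $\lambda$. The slow entries of $E_r^2,E_l^2$ are those of $E$,
and the fast entries are $\calO$.

Now consider functions which solve the equations (\ref{spec}) away from $x_1,\dots,x_N$ and contain only outgoing modes on the two
unbounded intervals. They are parametrized by the outgoing amplitudes $X\in\mC^{2nN}$. Let $\Theta X$ be the vector of their
jumps at $x_1,\dots,x_N$. Then $\Theta$ has the stated form. If we pass to Cauchy data on the inner intervals and eliminate them,
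$\det\Theta$ becomes the Evans function of $\gamma$, up to a nonvanishing factor.
Near $\lambda_0\ne0$ we get $\det\Theta=\prod D_j+\calO\ne0$ by (A2).

By compactness, it remains to exclude a sequence of eigenvalues with $\re\lambda\ge0$, $|\lambda|\to\infty$, $L\to\infty$.
Normalize the eigenfunctions so that the supremum of $|v|+|\lambda|^{-1/2}|z|$ is $1$, and shift $\xi$ so that this quantity exceeds
$1/2$ at $0$. Multiply $\xi$ by $|\lambda|^{1/2}$ and divide $z$ by $|\lambda|^{1/2}$. A subsequence converges to a nonzero
bounded solution of $v'=z$, $z'=\sigma^2v$, $\re\sigma>0$, with at most one jump (\ref{S}). Boundedness forces
$z=\sigma v$ before the jump and $z=-\sigma v$ after it. Thus $I+S$ is singular (with $S=I$ if there is no jump).
This is impossible since the eigenvalues of $S$ are positive.
\qed

\medskip

We use the coordinates $(\theta,\hat X)$, $\theta\in\mC^N$, of (\ref{Mhat}). Since $\Pi X_j^*=0$,
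\begin{equation}
\label{Phi}
  \Theta=\Phi(\lambda)\begin{pmatrix}\lambda I_N&0\\0&I\end{pmatrix}+\calO,\qquad \Phi=\hat M+\Gamma E\Pi .
\end{equation}
Put $R(\lambda)=-\Pi\hat M^{-1}\Gamma$. This matrix is analytic for $|\lambda|\le\delta_0$, and $R(0)=R$ by Lemma \ref{lem:jump}.
We have $\det\Phi=\det\hat M\,\det(I-R(\lambda)E)$. Therefore in the variable $\zeta=L\lambda$ the zeros of the Evans function in
$\Omega$ are those of the analytic function
\begin{equation}
\label{Delta}
  \Delta_L(\zeta)=\frac{L^N\det\Theta}{\det\hat M}=\zeta^NH_L(\zeta)+\calO,\qquad
  H_L(\zeta)=\det\big(I-R(\lambda)E(\lambda)\big).
\end{equation}

\subsection{The limit of $H_L$}

Let $\mT$ be the closure of the one-parameter group $\thet(\tau)=(e^{-i\tau t_k})_k$, $\tau\in\mR$. It is a torus with Haar
probability measure $d\thet$. For $\thet\in\mT$ put
$$
  H^\thet(\zeta,s)=\det\big(I-R\diag(\thet_ke^{-t_k\zeta-b_ks})\big),\qquad\mbox{so that}\quad
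  H^\thet(\zeta+i\tau,s)=H^{\thet\thet(\tau)}(\zeta,s).
$$

\begin{lem}
\label{lem:H}
{\bf (1)}. There is $C_0$ such that $|H_L(\zeta)|\ge1/2$ for $\zeta\in L\Omega$, $\re\zeta\ge0$, whenever $\re\zeta\ge C_0$ or
$|\im\zeta|\ge C_0\sqrt L$.

{\bf (2)}. For any $C$, in the region $-1<\re\zeta\le C$, $|\im\zeta|\le C\sqrt L$ we have
$$
  H_L(\zeta)=H\big(\zeta,(\im\zeta)^2/L\big)+O(L^{-1/2}).
$$

{\bf (3)}. If $\omega'>\omega$, then $|H^\thet(\zeta,s)|$ is bounded away from zero for $\re\zeta\ge\omega'$, $s\ge0$, $\thet\in\mT$.
\end{lem}

\noindent{\it Proof}.
In (1) the matrix $E$ is small by (\ref{remu}). In (2) we have $R(\lambda)=R+O(L^{-1/2})$, and by (\ref{mu})
$$
  L_j\mu_{h_k}(\zeta/L)=t_k\zeta+b_k(\im\zeta)^2/L+O(L^{-1/2}).
$$
(3) The function $H^\thet(\cdot,s)$ is a limit of vertical translates of $H(\cdot,s)$, and tends to $1$ as $\re\zeta\to+\infty$.
By Hurwitz's theorem it has no zeros with $\re\zeta>\omega$. Changing $\thet$, we may take $\zeta$ real.
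Since $H^\thet$ is close to $1$ when $\zeta$ or $s$ is large, the claim follows by compactness.
\qed

\section{Proof of Theorem \ref{theo:count}}
\label{sec:count}

We count zeros by averaging over $\mT$, as in the theory of almost periodic functions \cite{JT}.
Zeros of $H^\thet$ on the imaginary axis could move to either side under perturbation, so we first show that they are rare.

\begin{lem}
\label{lem:axis}
For each $\thet\in\mT$ there are at most countably many real $s$ such that $H^\thet(\cdot,s)$ has an imaginary zero.
\end{lem}

\noindent{\it Proof}.
Since $R$ is real, such a zero gives a point of the analytic set
$$
  \calZ_\thet=\{(\zeta,s)\in\mC^2:\ H^\thet(\zeta,s)=H^{\bar\thet}(-\zeta,s)=0\}.
$$
Let $\calS$ be the set of real $s$ such that some $\calZ_\thet$ has a nonisolated point $(\zeta,s)$. It suffices to show that $\calS$ is empty.

The set $\calS$ is open. Indeed, a nonisolated point lies on a complex curve in $\calZ_\thet$. The function $s$ is not constant on it
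because $H^\thet(\cdot,s)\not\equiv0$. So $s$ is an open map of this curve.

The set $\calS$ is closed. Let $(\zeta_l,s_l)$ be nonisolated in $\calZ_{\thet_l}$, with real $s_l\to s$.
A vertical shift only changes $\thet_l$, so we may take $\zeta_l$ real. The first equation bounds $\zeta_l$ from above and the second
from below. Pass to a limit $(\zeta,s)\in\calZ_\thet$. If this point were isolated, a small sphere around it would miss $\calZ_\thet$,
and hence also $\calZ_{\thet_l}$ for large $l$. The part of $\calZ_{\thet_l}$ inside the sphere would be a compact analytic set, hence
finite. This is a contradiction.

Finally, for large $s$ the first equation has no solutions with $\re\zeta\ge0$, and the second none with $\re\zeta\le0$.
So $\calS\ne\mR$, and therefore $\calS=\emptyset$.
\qed

\medskip

Increase $C_0$ so that $C_0>\omega$, and let $\calW=\{0<\re\zeta<C_0,\ 0<\im\zeta<1\}$.
Let $q_L(\eta)$ be the number of zeros of $\Delta_L$ in $\calW+i\eta\sqrt L$, and $q(\eta,\thet)$ the number of zeros of
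$H^\thet(\cdot,\eta^2)$ in $\calW$. By Proposition \ref{prop:glue} and Lemma \ref{lem:H}(1), each unstable eigenvalue is counted by $q_L$
on an $\eta$-interval of length $L^{-1/2}$. Hence
\begin{equation}
\label{NL}
  \calN/\sqrt L=\int q_L(\eta)\,d\eta .
\end{equation}
The functions $q_L$ and $q$ vanish for $\eta$ outside a fixed bounded interval $I_0$. They are also uniformly bounded.
Indeed, the relevant translates of $\Delta_L(\zeta)/(\zeta+2)^N$ and the functions $H^\thet(\cdot,\eta^2)$ are uniformly bounded in a
fixed neighborhood of $\overline\calW$, and bounded away from zero on the right side of $\calW$. So they form a normal family
none of whose limits vanishes identically.

Let $\calU\subset\mR\times\mT$ be the open set of $(\eta,\thet)$ such that $\eta\ne0$ and $H^\thet(\cdot,\eta^2)$ has no zeros on
$\partial\calW$. On $\calU$ the function $q$ is locally constant. The set $\calU$ has full measure.
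For the left side of $\calW$ this follows from Lemma \ref{lem:axis} and Fubini's theorem. For the horizontal sides, note that
$H^{\thet\thet(\tau)}(\cdot,\eta^2)$ has a zero on them only for countably many $\tau$, and use the invariance of $d\thet$.

Thus for almost all $\eta$ the bounded function $q(\eta,\cdot)$ is continuous almost everywhere. By Weyl's equidistribution theorem,
its mean along $\thet(\tau)$ equals its integral. This mean is the density of zeros, so
$$
  \mathfrak n(\eta^2)=\int_\mT q(\eta,\thet)\,d\thet,\qquad K=\iint q\,d\eta\,d\thet .
$$

For any continuous function $\varphi$ on $\mR\times\mT$,
\begin{equation}
\label{equi}
  \int_{I_0}\varphi\big(\eta,\thet(\eta\sqrt L)\big)\,d\eta\to\int_{I_0}\int_\mT\varphi\,d\thet\,d\eta,\qquad L\to\infty.
\end{equation}
For a product of a function of $\eta$ and a character of $\mT$ this is the Riemann--Lebesgue lemma, and the general case follows by
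approximation. Take $0\le\varphi\le1$ with compact support in $\calU$. By (\ref{Delta}), Lemma \ref{lem:H}(2) and Rouch\'e's theorem,
for large $L$ we have $q_L(\eta)=q(\eta,\thet(\eta\sqrt L))$ whenever $(\eta,\thet(\eta\sqrt L))$ lies in the support of $\varphi$.
Applying (\ref{equi}) to the continuous functions $\varphi q$ and $1-\varphi$, we get
$$
  \limsup_{L\to\infty}\Big|\int q_L\,d\eta-K\Big|\le C\int_{I_0}\int_\mT(1-\varphi)\,d\thet\,d\eta .
$$
The right-hand side can be made arbitrarily small. By (\ref{NL}), $\calN/\sqrt L\to K$.

If $\omega\le0$, then $q\equiv0$ by Lemma \ref{lem:H}(3), so $K=0$. Let $\omega>0$. Choose a zero $(\zeta_0,s_0)$ of $H$ with
$\re\zeta_0>0$ close to $\omega$. Zeros persist under small changes of $s$ and $\thet$. Hence we may assume $s_0>0$, and
$q\ge1$ on an open set, so that $K>0$. By (\ref{equi}) there are $\eta_L\to\sqrt{s_0}$ with $\thet(\eta_L\sqrt L)\to1$.
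By Lemma \ref{lem:H}(2) and Hurwitz's theorem, $\Delta_L$ has a zero $\zeta_0+i\eta_L\sqrt L+o(1)$.
On the other hand, by Lemma \ref{lem:H} it has no zeros with $\re\zeta\ge\omega'$ if $\omega'>\omega$ and $L$ is large.
Theorem \ref{theo:count} is proved.

\section{Proofs of Theorems \ref{theo:small} and \ref{theo:plane}}
\label{sec:small}

\subsection{Zeros near the origin}

The matrix $\Phi(0)=\hat M(0)+\Gamma(0)\Pi$ does not depend on $L$ and is invertible since $\det(I-R)\ne0$.
By Lemma \ref{lem:jump}, system (\ref{jump}), (\ref{split}) is equivalent to $\Phi(0)(W,\hat X)+Je=0$. Hence
\begin{equation}
\label{V}
  V=-(I_N,\,0)\,\Phi(0)^{-1}J .
\end{equation}
For $|\lambda|\le2\delta/L$ we have $\Phi(\lambda)=\Phi(0)+O(\delta)$. If $\delta$ is small, (\ref{Phi}) gives in this disc
$$
  \Phi^{-1}\Theta=\begin{pmatrix}\Theta_{11}&\Theta_{12}\\ \Theta_{21}&\Theta_{22}\end{pmatrix}
  =\begin{pmatrix}\lambda I_N&0\\0&I\end{pmatrix}+\calO .
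$$
So the zeros of the Evans function are those of $\det(\lambda I-G(\lambda))$, where
$$
  \lambda I-G(\lambda)=\Theta_{11}-\Theta_{12}\Theta_{22}^{-1}\Theta_{21},\qquad G=\calO .
$$
Write $G=\sum G_k\lambda^k$. By Cauchy's estimate, $|G_k|\le\varkappa(L/2\delta)^k$ with $\varkappa=\calO$. Therefore
$\Lambda\mapsto\sum G_k\Lambda^k$ is a contraction of the ball $|\Lambda|\le2\varkappa$ in the space of $N\times N$ matrices.
For its fixed point $\Lambda$ and $|\lambda|\le\delta/L$ we have
$$
  \lambda I-G(\lambda)=U(\lambda)(\lambda I-\Lambda),\qquad
  U=I-\sum_{k\ge1}G_k\sum_{l=0}^{k-1}\lambda^{k-1-l}\Lambda^l=I+\calO .
$$
Thus the zeros in this disc are the eigenvalues of $\Lambda=U(0)^{-1}G(0)$.

The bound $G(0)=\calO$ is too rough to locate them. We find $G(0)$ from an exact identity.
The $n\times N$ matrix $\phi=\partial\gamma/\partial x$ is bounded in $\xi$, and by Proposition \ref{prop:exist} its columns $\phi_i$ satisfy
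\begin{equation}
\label{phi}
  \phi_i'=\partial f^\eps(\gamma)\phi_i+\partial_\eps f^\eps(\gamma)\frac{\partial\eps}{\partial x_i},\qquad
  \phi_i(x_j)=-\delta_{ij}\gamma_j'(0)+\calO .
\end{equation}
In the Appendix we construct a bounded matrix $g$ which solves $g'=\partial f^\eps(\gamma)g+\partial_\eps f^\eps(\gamma)$ away from
the points $x_j$, and for which $(g,0)$ has jumps $J+\calO$ (for a suitable choice of the $g_j$).
The columns of $\phi-g\,\partial\eps/\partial x$, with $z=0$, are then piece-wise solutions of (\ref{spec}) for $\lambda=0$.
By (\ref{phi}), their amplitudes form a matrix $(\theta,\hat X)$ with $\theta=I_N+\calO$. Computing their jumps, we get
$$
  \Theta(0)\begin{pmatrix}\theta\\ \hat X\end{pmatrix}=-(J+\calO)\frac{\partial\eps}{\partial x}.
$$
Multiply this on the left by $(I_N,\,-\Theta_{12}\Theta_{22}^{-1})\Phi^{-1}$ at $\lambda=0$ and use (\ref{V}). We obtain
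$-G(0)\theta=(V+\calO)\,\partial\eps/\partial x$. Hence
$$
  \theta^{-1}\Lambda\theta=-(V+\calO)\frac{\partial\eps}{\partial x},
$$
which proves (a).

If $\omega<0$, then by Lemma \ref{lem:H} the function $H_L$ is bounded away from zero for $\re\zeta\ge0$. By (\ref{Delta}),
$\Delta_L\ne0$ for $\re\zeta\ge0$, $|\zeta|\ge\delta$. Together with Proposition \ref{prop:glue} this proves (b).

\subsection{Two shocks}

In case (c) we have $\partial\eps/\partial x=\eps'(L)(-1,1)$. The matrix in (a) has rank at most one, so its eigenvalues are $0$ and its
trace. This gives the first formula for $\lambda$. The rest of (c) follows from the next lemma, since $\eps(L)\to0$.

\begin{lem}
Let $\calM=\int\langle\psi,\partial_\eps f(\gamma_1)\rangle\,d\xi$. Then
$e^{\kappa L}\eps'(L)\to-\langle\psi_\infty,r_\infty\rangle/\calM$ as $L\to\infty$.
\end{lem}

\noindent{\it Proof}.
By (A3), $\calM\ne0$. Take $x=(0,L)$, $Q=Q^1$, and write $\phi$ for $\phi_2$. Then $\phi(0)\perp\gamma_1'(0)$.
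By (\ref{decay}), on $[T,L-T]$ we have $\partial f^\eps(\gamma)=Q+P$ with $|P(\xi)|\le C(e^{-\alpha\xi}+e^{-\alpha(L-\xi)})$.
Let $\pi^{s,u}$ be the spectral projections of $Q$. Fix $T$ so large that the operator
$$
  w\mapsto\int_T^\xi e^{(\xi-\eta)Q}\pi^sPw\,d\eta-\int_\xi^{L-T}e^{(\xi-\eta)Q}\pi^uPw\,d\eta
$$
has norm at most $1/2$, both for $\sup|w|$ and for $\sup e^{\kappa(L-\xi)}|w|$. This is possible because both norms of the operator
are at most $C\int|P|$. Let $\tilde\phi$ solve
$$
  \tilde\phi'=(Q+P)\tilde\phi,\qquad\pi^s\tilde\phi(T)=0,\quad\pi^u\tilde\phi(L-T)=\pi^u\phi(L-T).
$$
By variation of constants, on $[T,L-T]$ the function $w=e^{\kappa(L-\xi)}\tilde\phi$ is uniformly bounded, and
\begin{equation}
\label{rest}
  |\phi-\tilde\phi|\le C(|\phi(0)|+|\eps'|).
\end{equation}
The same bound holds for $|\phi|$ on $(-\infty,T]$.

The derivative of $\langle\psi_\infty,w\rangle$ equals $\langle\psi_\infty,Pw\rangle$, so
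$\langle\psi_\infty,w(\xi)-w(L-\xi)\rangle=O(e^{-\alpha\xi})$ for $T\le\xi\le L/2$. By (\ref{phi}) and (\ref{rest}),
$w(L-\xi)\to-e^{\kappa\xi}\gamma_2'(-\xi)$ for fixed $\xi$. Hence every locally uniform limit $\bar w$ of $w$ as $L\to\infty$ is
bounded and satisfies
$$
  \lim_{\xi\to+\infty}\langle\psi_\infty,\bar w(\xi)\rangle=-\langle\psi_\infty,r_\infty\rangle .
$$

Put $\varsigma=e^{-\kappa L}+|\eps'|+|\phi(0)|$. Any sequence $L\to\infty$ has a subsequence along which
$e^{-\kappa L}/\varsigma\to a$, $\eps'/\varsigma\to b$, $w\to\bar w$ and $\phi/\varsigma\to v$. Then
$v'=\partial f(\gamma_1)v+b\,\partial_\eps f(\gamma_1)$. By (\ref{rest}), $v$ is bounded on $(-\infty,T]$ and
$v-ae^{\kappa\xi}\bar w$ is bounded on $[T,\infty)$. Integrating $\langle\psi,v\rangle'$, we get
$$
  b\calM=\lim_{\xi\to+\infty}\langle\psi,v\rangle=-a\langle\psi_\infty,r_\infty\rangle .
$$
If $a=0$, then $b=0$ and $v$ is a bounded solution of the variational equation with $v(0)\perp\gamma_1'(0)$. So $v=0$, contrary to
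$a+|b|+|v(0)|=1$. Thus $a>0$ and $e^{\kappa L}\eps'\to b/a$, which is the stated limit.
\qed

\medskip

Theorem \ref{theo:small} is proved.

\subsection{The planar case}

Now let $n=2$. Then $\langle\psi_\infty,r_\infty\rangle\ne0$. By the last lemma, large $L$ correspond bijectively to small $\eps$ of one
sign, and $L=\kappa^{-1}|\log\eps|+O(1)$. We have
$$
  H=1-\rho e^{-t\zeta-bs},\qquad t=\kappa^{-1}+|\nu|^{-1},\quad b=\kappa^{-3}+|\nu|^{-3},\qquad\omega=t^{-1}\log|\rho| .
$$
The first statement of Theorem \ref{theo:plane} is Theorem \ref{theo:small}(c). The zero is real because the set of zeros is symmetric
with respect to the real axis. If $|\rho|>1$, then $\mathfrak n(s)=t/2\pi$ for $bs<\log|\rho|$, and $\mathfrak n(s)=0$ otherwise.
So $K=(t/\pi)(b^{-1}\log|\rho|)^{1/2}$, and the third statement follows from Theorem \ref{theo:count}.

For $|\rho|<1$ the second statement is Theorem \ref{theo:small}(b). Let $\rho=-1$. Then
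$H_L=1-\rho(\lambda)e^{-L(\mu_\kappa+\mu_\nu)}$, where $\rho(\lambda)$ is analytic, independent of $L$, real for real $\lambda$, and
$\rho(0)=-1$. Hence $\log|\rho(\lambda)|\le C(\re\lambda+|\lambda|^2)$ for small $\lambda$ with $\re\lambda\ge0$.
By (\ref{remu}), for $\re\lambda\ge0$ and $\delta/L\le|\lambda|<\delta_0$,
$$
  |H_L|\ge1-e^{-L|\lambda|^2/C}\ge\frac1{C'L}.
$$
This dominates the term $\calO$ in (\ref{Delta}), so there are no zeros in this region. Theorem \ref{theo:plane} is proved.

\section{Examples}
\label{sec:ex}

We add one parameter $a$, $|a|<1$, to the model of \cite{BT}, which is the case $a=0$. Let
$u^-=(-a,-2)$, $u^{\times\eps}=(\eps,\eps)$, $u^+=(-2,\chi)$, and
$$
  f^\eps(u)=\begin{cases}
     Q^-(u-u^-), & u_1>-1,\ u_2<-1,\\
     Q^\times(u-u^{\times\eps}), & u_1>-1,\ u_2>-1,\\
     Q^+(u-u^+), & u_1<-1,
  \end{cases}
  \qquad
  Q^-=\begin{pmatrix}\nu^-&a(\kappa^--\nu^-)\\0&\kappa^-\end{pmatrix}.
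$$
Here $\nu^-<0<\kappa^-$, $Q^\times=\diag(\kappa,\nu)$, and $Q^+$ is diagonal with distinct negative entries.
For $\eps=0$ the heteroclinic $\gamma_1$ consists of two segments which meet at $(0,-1)$, and $\gamma_2$ crosses the break at $(-1,0)$.
The heteroclinic $\gamma^\eps$ exists for $\eps>0$.

\begin{prop}
\label{prop:ex}
Assumptions (A1)--(A3) hold, and
$$
  \rho=-\frac{a\chi\kappa}{4(\kappa-\nu^-)},\qquad
  c=\frac{\nu^-\kappa^2(2+\chi)}{4(\kappa-\nu^-)(1-\rho)}\quad(\rho\ne1).
$$
\end{prop}

\noindent{\it Proof}.
The matrices $\partial f$ and $S$ are upper triangular along $\gamma_1$ and lower triangular along $\gamma_2$.
If there is an eigenvalue $\lambda\ne0$, $\re\lambda\ge0$, then some nonzero component of $z$ solves a scalar equation
$z''=A(\xi)z'+\lambda z$ with real $A$, and $z'$ is multiplied by a positive number at the break. Away from the break,
$\big(e^{-\int A}(|z|^2)'\big)'\ge0$. So once $(|z|^2)'$ is positive it stays positive, which contradicts $z(\pm\infty)=0$.

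Count $\xi$ along $\gamma_1$ from the break. Then $\psi=e^{-\nu^-\xi}(1,-a)$ for $\xi<0$ and $\psi=e^{-\kappa\xi}(1,0)$ for $\xi>0$.
Hence $\calM=-1$. Let $y=(y_1,y_2)$ be the flux in the middle state, and let no waves come from $u^\pm$.
Since $\psi\perp\gamma_1-u^-$ for $\xi<0$ and $\psi\perp\gamma_1-u^\times$ for $\xi>0$, conditions (\ref{jump}) become
\begin{equation}
\label{ex}
\begin{array}{lll}
  \gamma_1:\quad & W_1=y_2/2,\quad & (1-\nu^-/\kappa)\,y_1=ay_2/2+\nu^-e,\\[1mm]
  \gamma_2:\quad & W_2=y_1/2,\quad & y_2=-\chi y_1/2 .
\end{array}
\end{equation}
Each line determines the speed and the outgoing wave from the incoming one. Both heteroclinics start at a saddle, so the bounded
solutions of their variational equations are multiples of $\gamma_j'$. By Lemma \ref{lem:jump}, (A2) holds.
The value of $\rho$ is read from (\ref{ex}). Solving both lines together, we get
$y_1=\kappa\nu^-e/((\kappa-\nu^-)(1-\rho))$ and $W_2-W_1=(2+\chi)y_1/4$.
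\qed

\medskip

So $\rho$ takes all real values. For $a=1/2$ and large $\chi>0$ we have $c<0$ and $\rho<-1$.
In this case the instability is due to reflections alone.

\begin{rem}
For $a=0$ we get $\rho=0$. Thus in the model of \cite{BT} the shock $\gamma^\eps$ is stable for $\chi>-2$ and has exactly one
unstable eigenvalue for $\chi<-2$. The constant $c$ printed in \cite[Theorem 3]{BT} has $2+\chi/\nu$ in place of $2+\chi$.
This comes from a slip in the last step of the proof there: at $\eps=\lambda=0$ the determinant of the matrix $\Phi_1$ of \cite{BT}
equals $-\kappa^2(2+\chi)$. With this value the two results agree.
\end{rem}

\begin{rem}
Smooth the field in thin layers at the two crossing points, as in \cite[Section 2]{BT}. The Jacobi matrix stays triangular along
both shocks. As the layers shrink, the flow across them and its linearization converge. So the saddle connection persists for some
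small $\eps_*$, and the coefficients of (\ref{jump}) converge. For fixed thin layers we get a smooth family, with parameter
$\eps-\eps_*$, which satisfies (A1)--(A3) and has $\rho$ and $c$ close to the above values.
Hence stability and both kinds of instability occur for smooth fluxes.
\end{rem}

The equation $H(\zeta,0)=0$ describes the reflection of waves in the absence of viscosity. For $n=N=2$ it determines the sign of $\omega$.
For $n=3$ this is no longer true, so the variable $s$ in (\ref{H}) cannot be dropped.

To see this, add a coordinate $u_3$, equal to $0$ at $u^-,u^{\times\eps}$ and to $\chi_3$ at $u^+$. Take
$Q^\times=\diag(1,-1,-1/3)$. Give $Q^\pm$ new negative eigenvalues $\nu_3^\pm$ on the diagonal, and put $Q^-_{13}=\nu_3^-$.
The proof of Proposition \ref{prop:ex} goes through. In (\ref{ex}) the term $y_3$ is added to $ay_2/2$, and the second line gains the
equation $y_3=-\chi_3y_1/2$. Therefore
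$$
  H=1-\rho e^{-2\zeta-2s}-\rho'e^{-4\zeta-28s},\qquad\rho'=-\frac{\chi_3}{2(1-\nu^-)} .
$$
Choose $\rho=-3/2$ and $\rho'=-9/16$. Then $H(\zeta,0)=(1+\frac34e^{-2\zeta})^2$ vanishes only on the line $\re\zeta=\frac12\log\frac34<0$.
However, $H(\zeta,0.1)$ is real on the line $\im\zeta=\pi/2$, tends to $1$ as $\re\zeta\to+\infty$, and
$$
  H(i\pi/2,0.1)=1-\tfrac32e^{-0.2}+\tfrac9{16}e^{-2.8}<0 .
$$
So $\omega>0$. Here viscosity destabilizes the shock, because it damps two competing waves at different rates.

\section{Generalizations}
\label{sec:gen}

\subsection{Viscosity matrices}

Replace the right-hand side of (\ref{pde}) by $\partial_x(B(u)\partial_xu)$. Suppose that $f^\eps$ and $B$ are smooth, the eigenvalues of
$B$ have positive real parts, and the Majda--Pego condition \cite{MP} holds: for real $k$, the eigenvalues of $-ikQ^j-k^2B(u^j)$ have real
parts at most $-k^2/C$. Then (\ref{ode}) and (\ref{spec}) become
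$$
  u'=B^{-1}f(u),\qquad v'=\partial(B^{-1}f)(\gamma)v+B^{-1}(\gamma)z,\quad z'=\lambda v .
$$

\begin{prop}
Theorems \ref{theo:count} and \ref{theo:small} remain true with the following changes.
The space $\Psi_j$ is defined by the field $B^{-1}f$, and in (A3) and (\ref{jump}) $\psi$ is replaced by $B^{-1}(\gamma_j)^T\psi$.
The number $b_k$ is multiplied by the corresponding diagonal entry $\beta_k>0$ of $B(u^j)$ in the eigenbasis of $Q^j$.
In the last statement of Theorem \ref{theo:small}(c), $\kappa>0$ is assumed to be a simple eigenvalue of $B^{-1}(u^1)Q^1$,
all other unstable eigenvalues having larger real parts.
\end{prop}

\noindent{\it Proof}.
Apart from the factor $B^{-1}$ in the integrals, the form of the viscosity was used only in the description of the modes and for large
$|\lambda|$. By the Majda--Pego condition, for $\re\lambda\ge0$ the limit systems have no imaginary exponent $\sigma$, except $\sigma=0$ at
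$\lambda=0$. So for $\lambda\ne0$ they have $n$ exponents on each side, as they do for large $\lambda>0$.
Near $\lambda=0$ there are $n$ fast exponents, close to the eigenvalues of $B^{-1}Q^j$. On the slow invariant subspace the system is
$z'=-\lambda((Q^j)^{-1}+O(\lambda))z$. By (A1) it has analytic modes, equal to $(r/h,-r)$ at $\lambda=0$, with
$$
  \mu_{h_k}=\lambda/|h_k|-\beta_k\lambda^2/|h_k|^3+O(\lambda^3).
$$
Hence (\ref{remu}) holds, and counting exponents gives $\dim E^u(B^{-1}Q^j)=\dim E^u(Q^j)$.
The exponentially decaying modes entered the proofs only through their spans, so we can use analytic bases of these spans.
Finally, the limit system for $|\lambda|\to\infty$ is $Bv'=z$, $z'=\lambda_*v$, with constant $B$, $|\lambda_*|=1$, $\re\lambda_*\ge0$.
It has no nonzero bounded solutions because $\lambda_*$ is not an eigenvalue of $-k^2B$.
\qed

\subsection{Overcompressive shocks in the chain}

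The condition $d_j\le1$ can be removed from (A2). Let $\gamma_j$ be stable and $d_j\ge2$. The bounded solutions of its variational
equation give a subspace of $\ker M_j(0)$ of dimension $d_j+\dim\Psi_j$, and $D_j$ has a zero of order $d_j$. Hence $\Psi_j=0$.
Choose a basis $\varphi_1=-\gamma_j',\varphi_2,\dots,\varphi_{d_j}$ of these solutions, orthogonal at $\xi=0$.
For this shock replace (\ref{jump}) by
$$
  y^+-y^-=-\sum_iW_i\int_\mR\varphi_i\,d\xi,\qquad W\in\mR^{d_j}.
$$
In (A3) put $m=\sum\dim\Psi_j$. In Proposition \ref{prop:exist} prescribe also the coefficients of $\gamma(x_j)-\gamma_j(0)$ along
$\varphi_i(0)$, $i\ge2$, and regard them as additional coordinates of $x$. We consider the shocks for which they are zero.

In (\ref{Mhat}) replace $-X_j^*$ by the amplitudes of all the $\varphi_i$. They are purely fast, and the corresponding derivatives
satisfy $\dot z'=\varphi_i$, so Lemma \ref{lem:jump}(1) and (\ref{Phi}) persist, with $\hat M_j(0)$ invertible.
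The new columns of $\partial\gamma/\partial x$ equal $\varphi_i(0)+\calO$ at $x_j$ and $\calO$ at the other points, as required in (\ref{phi}).
Nothing else changes. Thus Theorem \ref{theo:count} and Theorem \ref{theo:small}(a),(b) hold for chains of stable shocks of any index,
the number of small zeros being $\sum\max(1,d_j)$.

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:exist}}

Near an inner state $u^j$ take coordinates $(p,q)$, smooth in $\eps$, in which the local stable and unstable manifolds of $u^{j\eps}$ are
$q=0$ and $p=0$. We use Shilnikov's lemma, see \cite{Deng}: for small $p_0,q_0,\eps$ and any $\tau>0$ there is a unique solution on
$[0,\tau]$ which stays near $u^j$ and has $p(0)=p_0$, $q(\tau)=q_0$. It is smooth in $(p_0,q_0,\tau,\eps)$ and satisfies
$|p(\xi)|\le Ce^{-\alpha\xi}$, $|q(\xi)|\le Ce^{-\alpha(\tau-\xi)}$. The first derivatives of $p(\tau)$ and $q(0)$ with respect to these
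data are $O(e^{-\alpha\tau})$.

Fix a large $T$ and take such solutions on the intervals $[x_j+T,x_{j+1}-T]$. On $(-\infty,x_1-T]$ and $[x_N+T,\infty)$ take solutions in
the local unstable manifold of $u^{0\eps}$ and the local stable manifold of $u^{N\eps}$. Continue all of them by the flow up to the points
$x_j$. We obtain a piece-wise solution $\tilde\gamma$ which depends on $x$, $\eps$, and $\sum(n+d_j)$ boundary data.
Together with $\eps$, these data make $N(n+1)$ unknowns. We impose the same number of equations:
$$
  \tilde\gamma(x_j+0)=\tilde\gamma(x_j-0),\qquad\langle\tilde\gamma(x_j+0)-\gamma_j(0),\gamma_j'(0)\rangle=0 .
$$
As the gaps grow, the equations converge exponentially in $C^1$ to a system independent of $x$. It says that the unstable manifold of
$u^{j-1,\eps}$ meets the stable manifold of $u^{j\eps}$ on the given section, and the chain is a solution. A vector in the kernel of its
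Jacobi matrix gives $e\in\mR^m$ and bounded solutions of $v_j'=\partial f(\gamma_j)v_j+\partial_\eps f(\gamma_j)e$ with
$v_j(0)\perp\gamma_j'(0)$. By (A3), $e=0$, and then $v_j=0$ by (A2). The proposition follows from the implicit function theorem.
\qed

\medskip

The construction has two consequences which were used above. First,
\begin{equation}
\label{decay}
  |\gamma(\xi)-u^{j\eps}|\le C\big(e^{-\alpha(\xi-x_j)}+e^{-\alpha(x_{j+1}-\xi)}\big),\qquad x_j\le\xi\le x_{j+1},
\end{equation}
where $x_0=-\infty$, $x_{N+1}=+\infty$. Second, let $g=\partial\tilde\gamma/\partial\eps$, taken for fixed $x$ and fixed boundary data.
It is bounded and solves $g'=\partial f^\eps(\gamma)g+\partial_\eps f^\eps(\gamma)$ away from the points $x_j$. By the $C^1$ convergence,
$g(x_j\pm0)=g_j(\pm0)+\calO$, where $g_j$ is the same derivative for the solutions in the stable and unstable manifolds.

\subsection{Proof of Lemma \ref{lem:conj}}

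We need $Z'=(\ad\bA)Z+PZ$, where $(\ad\bA)Z=\bA Z-Z\bA$. Choose $0<\alpha<\beta$ so that $\ad\bA(\lambda_0)$ has no eigenvalue with real
part $-\alpha$. Then $\partial_\xi-\ad\bA$ has a right inverse $\calG$ on the space of functions on $[T,\infty)$ with the norm
$\|\cdot\|_\alpha$. It is given by convolution with the Green function, so it is analytic in $\bA$ near $\bA(\lambda_0)$, real for real
$\bA$, and bounded independently of $T$. For large $T$ the equation $Z-I=\calG(PZ)$ is solved by contraction, uniformly in the parameters.
It remains to continue $Z$ to $[0,T]$ by the differential equation.
\qed

\end{document}
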